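\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ntt}[equation]{}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\trunc}{\operatorname{trunc}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
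\newcommand{\DD}{\mathcal{D}}
\newcommand{\St}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idb}{\mathfrak{b}}

\title[Rost motives, Demazure operators, and torsion]
{Generalized Rost motives, Demazure operators, and torsion in Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the variety of full flags of a split simple algebraic group $G$, twisted by a generic torsor. Petrov and Semenov bounded the Chow groups of $X$ modulo a prime $p$ in terms of Kac's degrees. We replace this bound by the exact answer for every $G$ and every odd $p$: the $p$-local Chow ring of $X$ is isomorphic to the graded Grothendieck ring. The new cases are $\E_8$ and the adjoint group of type $\E_6$ at $p=3$. We prove the same for the adjoint group of type $\E_7$ at $p=2$, and for the simply connected one we reduce the question to a single class of codimension $4$. Thus Karpenko's conjecture holds for all simple groups after inverting $2$, and it holds integrally for the adjoint groups of types $\E_6$ and $\E_7$.
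\end{abstract}

\maketitle

\section{Introduction}

Generalized Rost motives are the building blocks of twisted varieties of full flags. Let $G$ be a split semisimple group of rank $l$ with a Borel subgroup $B$, let $E$ be a $G$-torsor over a field, and let $p$ be a prime. Modulo $p$, the motive of $E/B$ is a sum of Tate twists of one indecomposable motive $R_p(E)$, see \cite{PSZ08}. Over a splitting field the Chow groups of $R_p(E)$ are well understood. Over the base field they may contain torsion, and much less is known.

Write $\Ch$ for the Chow groups modulo $p$, and assume that $\Ch(E)=\zz/p$. This holds for a generic torsor. Petrov and Semenov \cite[Sections~5 and~7]{PS15} lifted the above decomposition to equivariant motives and deduced the coefficientwise estimate
\begin{equation}\label{old}
P(\Ch(R_p(E)),t)\preceq\trunc\Big(\prod_{i=1}^l\frac1{1-t^{d_{i,p}}},\ \cdim_p(G)\Big).
\end{equation}
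Here the Chow groups are taken over the base field, the $d_{i,p}$ are Kac's degrees, and the series is cut off above the canonical $p$-dimension of $G$.

In this article we determine the left-hand side for all simple groups and all odd primes. We also determine it at $p=2$ for all exceptional groups other than $\E_7^{sc}$ and $\E_8$. In all these cases we show that the canonical epimorphism
\begin{equation}\label{epi}
\CH(E/B)\otimes\zz_{(p)}\to\gr K(E/B)\otimes\zz_{(p)}
\end{equation}
onto the graded ring of the topological filtration is an isomorphism (Theorem~\ref{main}). The ring on the right has a presentation in terms of the root datum. For the exceptional groups the torsion is killed by $p$, and
$$P(\Ch(R_p(E)),t)=P(\Ch(G),t)+\tau(t),$$
where the polynomial $\tau$, which counts the torsion, is given in Table~\ref{tab}. The last three rows of the table are new. For $\E_8$ and $p=3$, for instance, \eqref{old} bounds the dimension of $\Ch(R_p(E))$ by $234$, and the true value is $18$.

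\begin{table}[ht]
\caption{Torsion of generalized Rost motives}\label{tab}
\begin{tabular}{l|l|l}
Group & $p$ & $\tau(t)$\\
\hline
$\G_2$, $\F_4$, $\E_6$ & $2$ & $t^2$\\
$\F_4$, $\E_6^{sc}$, $\E_7$ & $3$ & $t^2+t^6$\\
$\E_8$ & $5$ & $t^2+t^8+t^{14}+t^{20}$\\
\hline
$\E_6^{ad}$ & $3$ & $0$\\
$\E_7^{ad}$ & $2$ & $0$\\
$\E_8$ & $3$ & $t^2+t^4+t^6+t^{10}+t^{12}+t^{16}+t^{20}+t^{22}+t^{26}$
\end{tabular}
\end{table}

Karpenko conjectured that \eqref{epi} is an isomorphism for a generic torsor and every prime. Here is what was known; see \cite{PWZ26} for a recent account.

$\bullet$ The conjecture holds for types $\A$ and $\mathrm C$ \cite{Ka17a}, for the special orthogonal groups, for $\mathrm{Spin}_n$ with $n\le12$, and for $\G_2$, $\F_4$ and $\E_6^{sc}$ \cite{Ka17b}.

$\bullet$ In the first three rows of Table~\ref{tab} the motive $R_p(E)$ is a classical Rost motive, and its Chow groups are known \cite{KM13}, \cite{Ya16}.

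$\bullet$ For $(\E_7^{sc},2)$ and $(\E_8,3)$ Yagita \cite{Ya16} described the Chow groups of $R_p(E)$ modulo torsion and showed that Kac's generators give non-zero classes. He studied the $K$-theoretic side in \cite{Ya17}.

$\bullet$ At $p=2$ the conjecture fails for many spin groups. This was discovered by Yagita \cite{Ya18}; see also \cite{Ka20}, \cite{PWZ26}.

So the restriction on the prime cannot be dropped from our isomorphism. We do not settle the remaining cases at $p=2$. For $\E_7^{sc}$ we show that the kernel of \eqref{epi} is generated by one explicit class of codimension $4$ (Theorem~\ref{te7}), but we do not know whether this class vanishes.

The method is as follows. The estimate \eqref{old} counts all monomials in Kac's generators up to a certain degree. In Section~\ref{seccom} we show that the leading terms of the relations among these monomials form a subcomodule over the Hopf algebra $\Ch(G)$. Hence a relation in a high degree forces relations in lower degrees. In Section~\ref{secrel} we produce further relations from partial flag varieties. Sections~\ref{sece6}--\ref{sece7} treat the three new cases, and Section~\ref{secmain} assembles the result.

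Several ingredients come from earlier work. The coaction on Kac's generators is an algebraic form of the coaction on transgressive classes of Ishitoya, Kono and Toda \cite{IKT76}. The filtration by monomials in these generators appears in \cite{Ya16}. The nil-Hecke algebra and the Hopf algebra $\Ch(G)$ were applied to motives in \cite{NPSZ15} and \cite{PS21}. The count of torsion through $K$-theory is due to Karpenko \cite{Ka95}, and our use of a Steenrod operation in Lemma~\ref{lzero} is modelled on \cite{Ka20}.

\section{Definitions and notation}

\begin{ntt}[Algebraic groups]
Let $F$ be any field and $G$ a split semisimple group over $F$. We fix a split maximal torus $T\subset B$ with character group $\widehat T$ and Weyl group $W$, and put $N=\dim G/B$. Simple roots $\alpha_i$, fundamental weights $\omega_i$ and maximal parabolic subgroups $P_i$ are numbered as in Bourbaki. For a group of type $\E_l$ we denote by $q$ the $W$-invariant quadratic form that takes the value $1$ on coroots.

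We fix a prime $p$ and put $\Lambda=\zz_{(p)}$. From now on $\CH$ and $K$ are taken with coefficients in $\Lambda$. All modules and ideals are graded, and $P(M,t)$ is the Poincar\'e series of a graded $\ff_p$-vector space $M$.
\end{ntt}

\begin{ntt}[The characteristic map]
Let $S=\Sym(\widehat T)\otimes\Lambda$, with homogeneous components $S^d$, and let $c\colon S\to\CH(G/B)$ be the characteristic map. Put
$$\nn=pS+S^{>0},\qquad\mm=c^{-1}(p\CH(G/B)),\qquad C=S/\mm\subset\Ch(G/B).$$
By \cite{Gr58} the Hopf algebra $H=\Ch(G)$ equals $\CH(G/B)/\nn\CH(G/B)$. By \cite{Kac85} the ideal $\mm$ is generated by a regular sequence consisting of $p$ and of $l$ elements of degrees $d_{i,p}$, and $P(\Ch(G/B),t)=P(C,t)P(H,t)$. The top degree of $H$ is $\cdim_p(G)$, so the top degree of $C$ is $N-\cdim_p(G)$. We take the degrees $d_{i,p}$ and the algebra structure of $H$ from \cite[Table~2]{Kac85}.
\end{ntt}

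\begin{ntt}[Demazure operators]
The operators $\partial_i=(1-s_i)/\alpha_i$ and the multiplications by elements of $S$ generate the nil-Hecke algebra $\DD=\sum_wS\partial_w=\sum_w\partial_wS$. It contains $W$. The product $\partial_u\partial_v$ equals $\partial_{uv}$ if $\ell(uv)=\ell(u)+\ell(v)$, and is zero otherwise.

Let $\sigma_w\in\CH^{\ell(w)}(G/B)$ be the class of the closure of $Bw_0wB/B$. We use the following facts from \cite{De73}, \cite{BGG73}, \cite{KK86}. The algebra $\DD$ acts on $\CH(G/B)$, where $\partial_i\sigma_w=\sigma_{ws_i}$ if $\ell(ws_i)<\ell(w)$, and $\partial_i\sigma_w=0$ otherwise. With a suitable sign convention the map $c$ is $\DD$-linear, and
\begin{equation}\label{char}
c(f)=\sum_{\ell(w)=d}\partial_w(f)\,\sigma_w\qquad(f\in S^d).
\end{equation}
For $f\in S$ and an element $m$ of a $\DD$-module there is a Leibniz rule
\begin{equation}\label{leib}
\partial_w(fm)=\sum_{u,v}p^w_{uv}\,\partial_u(f)\,\partial_v(m),
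\end{equation}
where $p^w_{uv}\in S$ and $\sigma_u\sigma_v=\sum_wp^w_{uv}(0)\sigma_w$. Finally, if $\bar\sigma_w$ denotes the image of $\sigma_w$ in $H$, then the coproduct of $H$ is
\begin{equation}\label{coprod}
\Delta(\bar\sigma_w)=\sum\bar\sigma_u\otimes\bar\sigma_v,
\end{equation}
the sum being over $w=uv$ with $\ell(w)=\ell(u)+\ell(v)$; see e.g.\ \cite{Xi20}.

For $p=3$ we denote by $\St$ the first Steenrod operation on $S/3S$. It is the derivation with $\St\lambda=\lambda^3$ for $\lambda\in\widehat T$, and it preserves $\mm/3S$. Applying it to $\alpha_i\partial_if=f-s_if$, we get for groups of type $\E_l$
\begin{equation}\label{comm}
\St\partial_if=\partial_i\St f-\alpha_i^2\partial_if=\partial_i(\St f-\alpha_i^2f).
\end{equation}
\end{ntt}

\begin{ntt}[Torsors]\label{tors}
In Sections~\ref{seccom}--\ref{sece7} we fix a $G$-torsor $E$ over $F$ with $\Ch(E)=\zz/p$, and put $X=E/B$. Let $J$ be the kernel of the characteristic map $S\to\CH(X)$.

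The ring $\CH(E)$ is the quotient of $\CH(X)$ by the ideal generated by $S^{>0}$. The group $\CH^{>0}(E)$ has finite exponent and is $p$-divisible, so it vanishes. Therefore $\CH(X)=S/J$. This is a finitely generated $\Lambda$-module of rank $|W|$, and $S^{>N}\subset J\subset\Ker c$.

The ideal $J$ is $\DD$-stable. Indeed, up to sign $\partial_i$ induces on $\CH(X)$ the push-forward followed by the pull-back along the conic bundle $X\to E/P$, where $P$ is the minimal parabolic subgroup attached to $\alpha_i$.

The motivic decomposition of $X$ gives, see \cite[Section~7]{PS15},
\begin{equation}\label{mot}
P(\Ch(X),t)=P(C,t)\,P(\Ch(R_p(E)),t).
\end{equation}
\end{ntt}

\section{Kac's generators as a comodule}\label{seccom}

For a $\DD$-module $M$ we call $\overline M=M/\nn M$ the \emph{fibre} of $M$.

\begin{lem}\label{lcoact}
The formula $\delta(\overline m)=\sum_w\overline{\partial_wm}\otimes\bar\sigma_w$ makes $\overline M$ a right $H$-comodule, functorially in $M$. For $M=\CH(G/B)$ one has $\delta=\Delta$.
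\end{lem}
\begin{proof}
By \eqref{char} and \eqref{leib}, replacing $m$ by $fm$ multiplies the sum by $1\otimes\overline{c(f)}$. This factor is zero for $f\in\nn$, so $\delta$ is well defined. The remaining claims follow from \eqref{coprod} and the rule for $\partial_u\partial_v$.
\end{proof}

\begin{lem}\label{lfree}
The $\DD$-module $C$ is simple. Every finite-dimensional $\DD$-module $M$ with $\mm M=0$ is free over $C$. In particular, on such modules the functor $M\mapsto\overline M$ is exact, and $P(M,t)=P(C,t)P(\overline M,t)$.
\end{lem}
\begin{proof}
If $f\notin\mm$ is homogeneous, then by \eqref{char} some $\partial_wf$ is a unit of $\Lambda$. Hence $C$ is simple. Let $m\in M$ be a non-zero element of the lowest degree. All $\partial_i$ kill $m$, so the map $C\to M$, $f\mapsto fm$, is $\DD$-linear and therefore injective. By induction on the dimension its cokernel is free over $C$.
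\end{proof}

The ideals $\mm^k$ are $\DD$-stable. Since $\mm$ is generated by a regular sequence,
$$A=\bigoplus_{k\ge0}A_k,\qquad A_k=\mm^k/\nn\mm^k,$$
is the symmetric algebra of $V=\mm/\nn\mm$. The space $V$ has a basis consisting of the class $b_0$ of $p$ and of Kac's generators. In all cases that we treat their degrees are distinct, and $b_d$ denotes the generator of degree $d$, or a lift of it to $\mm$. The word \emph{degree} always refers to the grading that comes from $S$, and not to $k$.

By \eqref{leib} the coaction $\delta\colon A\to A\otimes H$ is a ring homomorphism. The dual algebra $H^\vee$ acts on $A$, and the subcomodules are the $H^\vee$-stable subspaces. A functional that vanishes on $1$ and on the decomposable elements of $H$ acts as a derivation.

For a $\DD$-stable ideal $\ida\subset S$ let $\ini(\ida)\subset A$ be the sum of the images of $\ida\cap\mm^k$ in $A_k$.

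\begin{prop}\label{pini}
Let $\ida\subset S$ be a $\DD$-stable ideal.
\begin{enumerate}
\item $\ini(\ida)$ is an ideal and a subcomodule of $A$.
\item The $\mm$-adic graded ring of $S/\ida$ is free over $C$ with fibre $A/\ini(\ida)$. If $p\in\ida$, then $P(S/\ida,t)=P(C,t)P(A/\ini(\ida),t)$.
\item If $S^{>N-e}\subset\ida$, then $\ini(\ida)$ contains all elements of degree greater than $\cdim_p(G)-e$.
\end{enumerate}
\end{prop}
\begin{proof}
Lemma~\ref{lcoact} gives (1). For (2) apply Lemma~\ref{lfree} to $\mm^k/(\ida\cap\mm^k+\mm^{k+1})$, and note that modulo $p$ the filtration is finite in each degree. By (2), a non-zero element of $A/\ini(\ida)$ of degree $d$ produces a non-zero element of $S/\ida$ of degree $d+N-\cdim_p(G)$. This proves (3).
\end{proof}

Together with \eqref{mot} this yields the following statement for all $G$ and $p$. Forgetting the coaction, one recovers \eqref{old}.

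\begin{thm}\label{tgen}
One has $P(\Ch(R_p(E)),t)=P(A/\ini(J+pS),t)$. The ideal $\ini(J+pS)$ is an $H$-subcomodule that contains $b_0$ and all elements of degree greater than $\cdim_p(G)$.
\end{thm}

To compute the coaction we use the $\DD$-linear map
$$\mm/\mm^2\to\Ch(G/B),\qquad f\mapsto c(f)/p.$$
On the fibres it induces a map of comodules $\rho\colon V\to H$ with $\rho(b_0)=1$. Let $\mathbf G$ be the compact Lie group corresponding to $G$. The Koszul complex of the torus bundle $\mathbf G\to\mathbf G/\mathbf T$ shows that $\rho(b_d)$ is, up to sign, the Bockstein of the class in $H^{2d-1}(\mathbf G,\ff_p)$ that transgresses to $b_d$. These Bocksteins are known. We need the following part of \cite[Theorem~1 and Lemma~2.2]{DZ14}.

\begin{prop}\label{pdz}
Let $G$ be simply connected.
\begin{enumerate}
\item For $(\E_6,3)$ and $(\E_7,3)$ the elements $\rho(b_4)$ and $\rho(b_8)$ are non-zero, and $\St b_6$ is a non-zero multiple of $b_8$ in $V$.
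\item For $(\E_8,3)$ one has $\rho(b_d)\ne0$ for $d=4,8,10,14,18,20,24$.
\item For $(\E_7,2)$ one has $\rho(b_d)\ne0$ for $d=3,5,8,9,12,14$.
\end{enumerate}
\end{prop}

The next lemma carries this over to adjoint groups. The superscript $sc$ refers to the simply connected cover.

\begin{lem}\label{lcomp}
Let $(G,p,m)$ be $(\E_6^{ad},3,9)$ or $(\E_7^{ad},2,2)$. Then the natural map $V\to V^{sc}$ is surjective in all degrees other than $m$.
\end{lem}
\begin{proof}
Choose a weight $\omega$ that generates the weight lattice modulo $\widehat T$. Then $C^{sc}=C[\omega]$. The image of $\omega$ in $H$ is the generator of degree $1$, whose $(m-1)$-st power is non-zero. Since $\Ch(G/B)$ is free over $C$, the elements $1,\omega,\ldots,\omega^{m-1}$ are independent over $C$. They form a basis of $C^{sc}$, because $\dim H=m\dim H^{sc}$. Hence $\mm^{sc}$ is generated by $\mm$ and one monic polynomial in $\omega$ of degree $m$.
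\end{proof}

\section{Partial flag varieties and Grothendieck rings}\label{secrel}

Let $P\supset B$ be a parabolic subgroup and $L$ the derived group of its Levi subgroup. Let $W^P$ be the set of minimal representatives of $W/W_P$. Its longest element is $w^P=w_0w_P$, where $w_P$ is the longest element of $W_P$.

The subring $\Ch(G/P)\subset\Ch(G/B)$ is spanned by the $\sigma_w$ with $w\in W^P$. It is the common kernel of the $\partial_i$ with $s_i\in W_P$. The quotient of $\Ch(G/B)$ by the ideal generated by $\Ch^{>0}(G/P)$ is $\Ch(P/B)$. Therefore
\begin{equation}\label{levi}
H/(\text{the ideal generated by the image of }\Ch^{>0}(G/P))=\Ch(L).
\end{equation}

\begin{lem}\label{lvan}
Let $f\in S$ be a homogeneous polynomial over $\Lambda$ in the Chern classes of representations of $P$. If $\deg f>\dim G/P$, then $\DD f\subset J$.
\end{lem}
\begin{proof}
The image of $f$ in $\CH(X)$ comes from $E/P$, where it vanishes for dimension reasons.
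\end{proof}

For $f\in S^{W_P}$ put $\pi(f)=\partial_{w^P}f$. If $e$ is the product of the positive roots that are not roots of $L$, then $\pi(f)=\sum_{w\in W/W_P}w(f/e)$.

\begin{lem}\label{ltr}
Let $f\in S^{W_P}\cap\mm^k$ be homogeneous. Assume that the map $\Ch^m(G/P)\to H^m$ is non-zero. Then there is $g\in\DD f$ of degree $\deg\pi(f)+m$ with the following property: the component of $\delta(\overline g)$ in $A_k\otimes H^m$ equals $\overline{\pi(f)}\otimes h$ with $h\ne0$.
\end{lem}
\begin{proof}
Choose $v\in W^P$ of length $m$ with $\bar\sigma_v\ne0$. The element $v'=w_0vw_P$ lies in $W^P$ and has length $\dim G/P-m$. Put $g=\partial_{v'}f$.

One has $\partial_uf=0$ for $u\notin W^P$. So for $\ell(w)=m$ the element $\partial_wg$ vanishes unless $wv'=w^P$, that is, unless $w=w_0v^{-1}w_0$. For this $w$ it equals $\pi(f)$. The inversion of $G$ maps $Bw_0vB$ onto $Bw_0wB$, so $h=\bar\sigma_w\ne0$.
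\end{proof}

\begin{ntt}[The adjoint variety]\label{adj}
Let $G$ be of type $\E_6$ or $\E_8$ and let $\theta$ be the highest root. Let $P$ be $P_2$ or $P_8$ respectively, so that $W_P$ is the stabilizer of $\theta$. Put $f_\theta=\theta^2e$. Up to sign $e$ is the top Chern class of the tangent bundle of $G/P$, so
$$\DD f_\theta\subset J,\qquad\pi(f_\theta)=\sum_\alpha\alpha^2,$$
where $\alpha$ runs over all roots. For $\E_8$ this sum equals $120q$.
\end{ntt}

We turn to lower bounds. The epimorphism $\CH(X)\to\gr K(X)$ has torsion kernel. Hence it is onto on the torsion subgroups, and it is bijective if $\CH(X)$ is torsion-free.

\begin{lem}\label{llow}
If $G$ is simply connected, then the torsion subgroup of $\gr K(X)$ has length at least
$$\dim C\cdot(2\dim H-1-\dim\rho(V)).$$
\end{lem}
\begin{proof}
We follow \cite{Ka95}. By \cite{Pa94} the restriction $K(X)\to K(G/B)$ is bijective. So we have two finite filtrations of one group, and the terms of the first have finite index in those of the second. It follows that the kernel and the cokernel of $\gr K(X)\to\gr K(G/B)=\CH(G/B)$ have the same length. The kernel is the torsion subgroup, and the cokernel is that of $c$.

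Filter the cokernel by the images of $p^k\CH(G/B)$. The first quotient has length $|W|-\dim C$. By Lemma~\ref{lfree} the second has length $|W|-\dim C\cdot\dim\rho(V)$. Finally, $|W|=\dim C\cdot\dim H$.
\end{proof}

\section{The adjoint group of type $\E_6$}\label{sece6}

In this section $G=\E_6^{ad}$ and $p=3$. The space $V$ has the basis $b_0,b_1,b_2,b_4,b_5,b_6,b_8$, and
$$H=\ff_3[x,y]/(x^9,y^3),\qquad\deg x=1,\quad\deg y=4,\qquad\cdim_3(G)=16.$$
In $H\otimes H$ and $A\otimes H$ we write $\xi=1\otimes x$, $\eta=1\otimes y$ and $\zeta=\xi^3$.

\begin{lem}\label{le6a}
The image of $\Ch(G/P_2)\to H$ contains $x^3$ and $x^6y^2$. The Hopf algebra $H$ is not cocommutative.
\end{lem}
\begin{proof}
The group $L$ has type $\A_5$, so $\Ch(L)$ vanishes in degrees $\ge3$. The groups $\Ch^1(G/P_2)$ and $\Ch^2(G/P_2)$ are spanned by the root $\theta$ and by $\theta^2$, and these map to zero in $H$. By \eqref{levi} the image contains $x^3$ and an element $y+\lambda x^4$. So it contains $x^6(y+\lambda x^4)^2=x^6y^2$.

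The second claim is known \cite{Ko77}; here is a short check. The two Schubert classes $\sigma_{s_3s_4s_2}$ and $\sigma_{s_5s_4s_2}$ span $\Ch^3(G/P_2)$, and their sum is $\theta^3$. So both have non-zero image in $H$. As in the proof of Lemma~\ref{ltr}, inversion gives $\bar\sigma_{s_2s_4s_3}\ne0$. Moreover $\bar\sigma_{s_1}\ne0$ and $\bar\sigma_{s_2}=0$. By \eqref{coprod} the coproduct of $\bar\sigma_{s_2s_4s_3s_1}$ has a non-zero component in $H^3\otimes H^1$ and none in $H^1\otimes H^3$.
\end{proof}

\begin{lem}\label{le6b}
One can choose the generators so that $\Delta x=x+\xi$, $\Delta y=y+\eta+x\zeta$, and $\rho$ sends $b_1,b_2,b_4,b_5,b_6,b_8$ to
$$x,\quad x^2,\quad y,\quad xy,\quad x^2y+x^6,\quad y^2.$$
In particular, $\rho$ is injective and $J\subset\mm^2$.
\end{lem}
\begin{proof}
The image $\rho(V)$ is a subcomodule of $H$ that vanishes in degrees $3$ and $7$. By Proposition~\ref{pdz} and Lemma~\ref{lcomp}, the elements $\rho(b_4)$ and $\rho(b_8)$ are non-zero modulo $x$. So we may take $y=\rho(b_4)$.

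The coefficient of $\xi$ in $\Delta y$ lies in $\rho(V)$ and has degree $3$, so it vanishes. By coassociativity the coefficient of $\xi^2$ vanishes as well. By Lemma~\ref{le6a} the coefficient of $\xi^3$ is $\pm x$. Changing the sign of $y$ if necessary, we get the formula for $\Delta y$.

After scaling, $\rho(b_8)=y^2+\lambda x^4y+\mu x^8$. The coefficient of $\xi$ in the coproduct of this element is $\lambda x^3y-\mu x^7$, of degree $7$. Hence $\lambda=\mu=0$. Expanding $\Delta(y^2)$, we find $x$, $x^2$ and $xy$ in $\rho(V)$.

Suppose that $\rho(b_6)=0$. Let $M\subset S/3S$ be the image of the kernel of $\mm\to\Ch(G/B)$, $f\mapsto c(f)/3$. By Lemma~\ref{lfree} the image of $M$ in $V/\langle b_0\rangle$ is $\langle b_6\rangle$. By \eqref{comm} the sum $M+\St M$ is a $\DD$-submodule. By Proposition~\ref{pdz} and Lemma~\ref{lcomp} its image in $V/\langle b_0\rangle$ is $\langle b_6,b_8\rangle$. This is not a subcomodule, since $\delta(b_8)$ involves $b_4$. So $\rho(b_6)=\lambda x^2y+\mu x^6\ne0$. The coefficient of $\xi^3$ in its coproduct is $(\lambda+2\mu)x^3$, whence $\lambda=\mu$.

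Thus $\rho$ is injective. By Lemma~\ref{lfree} so is $\mm/\mm^2\to\Ch(G/B)$, and therefore $J\subset\Ker c\subset\mm^2$.
\end{proof}

\begin{thm}\label{te6}
For $G=\E_6^{ad}$ and $p=3$ the group $\CH(X)$ is torsion-free.
\end{thm}
\begin{proof}
Put $Q=A/\ini(J+3S)$. It suffices to show that $\dim Q\le27$. Indeed, then $\dim\Ch(X)\le27\dim C=|W|$, which is the rank of $\CH(X)$.

We first show that $b_8^2=0$ in $Q$. Consider the element $f_\theta\in J\subset\mm^2$ of~\ref{adj}. The form $\pi(f_\theta)=\sum\alpha^2$ takes the value $32$ on the first fundamental coweight, so it does not lie in $3S$. On the other hand $\nn\mm^2\cap S^2\subset3S$. Thus $\pi(f_\theta)$ has non-zero image in $A_2$. By Lemmas~\ref{ltr} and~\ref{le6a} with $m=14$, the ideal $\ini(J)$ contains a non-zero element of $A_2$ of degree $16$. Such an element is a multiple of $b_8^2$.

By Lemma~\ref{le6b}, modulo $b_0$ we have $\delta(b_4)=b_4+b_1\zeta$ and
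\begin{align*}
\delta(b_8)&=b_8+2b_4\eta+2b_5\zeta+2b_1\eta\zeta+b_2\zeta^2,\\
\delta(b_6)&=(b_6+b_2\eta)+2\xi(b_5+b_1\eta+b_2\zeta)+\xi^2\delta(b_4).
\end{align*}
The nine coefficients of $\delta(b_8)^2$ vanish in $Q$. This gives
\begin{gather*}
b_1^2=b_1b_4=b_4^2=b_4b_8=b_5b_8=b_8^2=0,\\
b_1b_5=b_2b_4,\qquad b_4b_5=b_1b_8,\qquad b_5^2=b_2b_8.
\end{gather*}
Hence $Q$ is spanned over $\ff_3[b_2,b_6]$ by the six elements $1,b_1,b_4,b_5,b_8,b_1b_8$.

Next, $b_6^3=b_6^2b_8=0$ in $Q$, since the degrees exceed $16$. The part of $\delta(b_6)^2$ in which the exponent of $\xi$ is divisible by $3$ equals
$$(b_6+b_2\eta)^2+\zeta(b_5+b_1\eta+b_2\zeta)\delta(b_4).$$
Since $\delta(b_6^2b_8)$ and $\delta(b_4b_8)$ vanish in $Q\otimes H$, so does $(b_6+b_2\eta)^2\delta(b_8)$. The coefficients of $\zeta^2$, $\eta\zeta^2$ and $\eta^2\zeta^2$ give $b_2b_6^2=b_2^2b_6=b_2^3=0$. So $Q$ is spanned by the $36$ products of the six elements above with $1,b_2,b_6,b_2^2,b_2b_6,b_6^2$.

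The other six coefficients say that
\begin{gather*}
b_6^2b_8,\qquad b_6^2b_4+b_2b_6b_8,\qquad b_2b_6b_4+b_2^2b_8,\\
b_6^2b_5,\qquad b_6^2b_1-b_2b_6b_5,\qquad b_2b_6b_1-b_2^2b_5
\end{gather*}
vanish in $Q$. Multiplying the first three by $b_1$, we see that $b_1b_8$ is killed by $b_6^2$, $b_2b_6$ and $b_2^2$. These nine relations involve disjoint sets of the $36$ products. Hence $\dim Q\le27$.
\end{proof}

\section{The group of type $\E_8$}\label{sece8}

In this section $G=\E_8$ and $p=3$. We have $N=120$, $\cdim_3(G)=28$, and
$$H=\ff_3[x,y]/(x^3,y^3),\qquad\deg x=4,\quad\deg y=10.$$
Both generators are primitive for degree reasons. So $H^\vee$ is generated by two elements $\delta_x$ and $\delta_y$, which act on $H$ as the partial derivatives.

Kac's degrees are $2,4,8,10,14,18,20,24$, and we take $b_2=q$. By Proposition~\ref{pdz} we can complete $q$ to a basis of $V$ by elements $[ij]$ of degree $4i+10j$ with $\rho[ij]=x^iy^j$. Here $0\le i,j\le2$, $(i,j)\ne(2,2)$ and $[00]=b_0$. Since $V$ vanishes in degrees $6$ and $12$, the span $V'$ of the $[ij]$ is a subcomodule. Thus $\delta_x$ and $\delta_y$ are the derivations of $A$ given by
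$$\delta_x[ij]=i\,[i-1,j],\qquad\delta_y[ij]=j\,[i,j-1],\qquad\delta_xq=\delta_yq=0.$$

The Chern classes $c_2$ and $c_6$ of the adjoint representation are multiples of $q$ and $q^3$. On a coroot the total Chern class takes the value $(1-4s^2)(1-s^2)^{56}$, so $c_2=-60q$ and $c_6=-33880q^3$. By Lemma~\ref{lvan} for $P=G$,
\begin{equation}\label{chern}
3q\in J,\qquad q^3\in J.
\end{equation}
Consider the $\DD$-stable ideal $J_0=3S+q^3S+\DD S^{>120}$. It is contained in $J+3S$.

\begin{lem}\label{lspan}
The algebra $A/\ini(J_0)$ is spanned by $[10][12]$ and by the elements $q^k$ and $q^k[ij]$ with $0\le k\le2$ and $(i,j)\ne(0,0)$.
\end{lem}
\begin{proof}
We work modulo $\ini(J_0)$. This ideal contains $b_0$, $q^3$ and all elements of degree greater than $28$. Give the product $[ij][i'j']$ the type $(i+i',j+j')$. The products of types $(i,j)$ with $j\ge3$, or with $j=2$ and $i\ge3$, vanish by degree. Now we apply the derivations. The equalities
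\begin{align*}
\delta_y([21]^2)&=2[20][21],&\delta_x([10][21])&=2[10][11],\\
\delta_y([20][12])&=2[20][11],&\delta_x([20][11])&=2[10][11]+[20][01],\\
\delta_y([11][21])&=[10][21]+[20][11],&\delta_x([10][11])&=[10][01],
\end{align*}
read column by column, show that all products of types $(i,1)$ vanish. Applying $\delta_y$ to $[20][21]$, $[20][11]$ and $[10][11]$, we get all products of types $(i,0)$. Applying $\delta_y$ to $[01][02]$, $[01][12]$ and $[11][02]$, we get all products of types $(0,2)$ and $(1,2)$. Finally,
\begin{gather*}
\delta_x([20][12])=2[10][12]+[20][02],\qquad\delta_y([21][02])=[20][02]+2[01][21],\\
\delta_y([11][12])=[10][12]+2[11]^2.
\end{gather*}
So the four products of type $(2,2)$ are equal. They have degree $28$ and are therefore killed by all generators.
\end{proof}

Two more relations are needed. Both come from the element $f_\theta\in S^{59}$ of~\ref{adj}.

\begin{lem}\label{lzero}
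One has $q^2[12]\in\ini(J+3S)$.
\end{lem}
\begin{proof}
The top degree of $C$ is $92$ and that of $V$ is $24$, so $S^d\subset\mm^2$ for $d>116$. We first claim that
\begin{equation}\label{nine}
\partial_{w_0}(S^{122})\subset9\Lambda q.
\end{equation}
For $f\in S^{122}$ the element $\partial_{w_0}f$ is $W$-invariant and lies in $\mm^2$. So it equals $3\lambda q$ with $\lambda\in\Lambda$, and its image in $A_2$ is $\lambda b_0q$. By Lemma~\ref{ltr} with $P=B$ and $m=28$, this image lies in the subcomodule generated by an element of $A_2$ of degree $30$. Every such element belongs to the subcomodule $\Sym^2V'$, which vanishes in degree $2$. Thus $3$ divides $\lambda$, and \eqref{nine} follows.

Hence there is a well-defined linear form
$$\psi\colon S^{120}\to\ff_3,\qquad\psi(f)=\frac{\partial_{w_0}(f')}{9q}\bmod3,$$
where $f'\in S^{122}$ is any lift of $\St f$.

The form $\psi$ vanishes on $J_0$. Indeed, the part of $\DD S^{>120}$ of degree $120$ is $\sum_i\partial_iS^{121}$, and $\psi$ kills it by \eqref{comm}, since $\partial_{w_0}\partial_i=0$. For $f\in S^{114}$ we have $\St(q^3f)=q^3\St f$, and $\partial_{w_0}$ kills $q^3S^{116}$.

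The form $\psi$ does not vanish on $J$. To see this, consider $P=P_8$ and its group $L$, which is simply connected of type $\E_7$. Let $S_L$, $\mm_L$, $C_L$ be the objects attached to $L$. The flag variety of $L$ has dimension $63$, and the top degree of $C_L$ is $55$. Choose $g\in S_L^{55}$ that is non-zero in $C_L$, and let $b_6^L,b_8^L\in\mm_L$ be Kac's generators for $L$. Both $gS_L^{>0}$ and $S_L^{57}$ lie in $\mm_L$. So by Proposition~\ref{pdz} every lift of $\St(gb_6^L)$ is congruent to a unit multiple of $gb_8^L$ modulo $\mm_L^2$. The class $\rho(b_8^L)$ spans the top degree of $\Ch(L)$. By Lemma~\ref{lfree} the zero-cycle $c(gb_8^L)/3$ is therefore non-zero modulo $3$.

Let $s\in S^{61}$ be a preimage of $gb_6^L$, and let $s'\in S^{63}$ be a lift of $\St s$. The operator $\partial_{w_P}\colon S^{63}\to\Lambda$ factors through $S_L$. We have thus shown that $\partial_{w_P}s'\in3\Lambda^\times$. Also $\partial_{w_P}s=0$ by degree.

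The element $f_\theta$ is a product of roots, so $\St f_\theta$ lifts to $f_\theta f_1$, where $f_1$ is the sum of the squares of the factors. Both $f_\theta$ and $f_1$ are $W_P$-invariant. Since $\partial_{w_0}=\partial_{w^P}\partial_{w_P}$, we obtain
$$\partial_{w_0}(f_\theta f_1s+f_\theta s')=\pi(f_\theta)\,\partial_{w_P}s'=120q\cdot\partial_{w_P}s'\in9\Lambda^\times q.$$
So $\psi(f_\theta s)\ne0$, although $f_\theta s\in J$.

By Lemma~\ref{lspan} the algebra $A/\ini(J_0)$ is spanned in degree $28$ by $[10][12]$ and $q^2[12]$. Thus $\dim(S/J_0)^{120}\le2$, and the above gives $\dim\Ch^{120}(X)\le1$.

As $S^{120}\subset\mm^2$, the degree of every zero-cycle on $X$ is divisible by $9$. The product of $b_4b_{24}$ with a non-zero element of $C^{92}$ has degree in $9\Lambda^\times$, because $\rho(b_4)\rho(b_{24})\ne0$. Hence $\frac19\deg\colon\Ch^{120}(X)\to\ff_3$ is an isomorphism. It kills the image of $\mm^3$. By Proposition~\ref{pini}(2), all elements of $A_3$ of degree $28$ lie in $\ini(J+3S)$.
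\end{proof}

\begin{lem}\label{l22}
One has $q[02]\in\ini(J+3S)$.
\end{lem}
\begin{proof}
If $J\not\subset\mm^2$, then by Lemma~\ref{lfree} the space $\ini(J)\cap V$ is non-zero. It lies in $\Ker\rho=\langle q\rangle$, and we are done. So assume that $J\subset\mm^2$.

For $P=P_8$ the ring $\Ch(L)$ vanishes in degree $10$. By \eqref{levi} the image of $\Ch(G/P)$ in $H$ contains $y$, and hence $y^2$. Apply Lemma~\ref{ltr} to $f_\theta$ with $m=20$. We get an element of $\ini(J)\cap A_2$ of degree $22$ whose coaction involves $b_0q$, the class of $120q$ up to a unit. This element does not lie in the subcomodule $\Sym^2V'$. So it is the sum of a non-zero multiple of $q[02]$ and an element of $\Sym^2V'$. By the proof of Lemma~\ref{lspan} the second summand lies in $\ini(J_0)$.
\end{proof}

\begin{thm}\label{te8}
For $G=\E_8$ and $p=3$ the map $\CH(X)\to\gr K(X)$ is an isomorphism. The torsion subgroup of $\CH(X)$ is the ideal $q\CH(X)$, and it is killed by $3$. The algebra $A/\ini(J+3S)$ has a basis consisting of $1$, the seven elements $[ij]\ne[00]$, the product $[10][12]$, and
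\begin{equation}\label{basis}
q,\quad q^2,\quad q[10],\quad q[20],\quad q^2[20],\quad q[11],\quad q[21],\quad q^2[21],\quad q[12].
\end{equation}
\end{thm}
\begin{proof}
Apply $\delta_y$ to the relations of Lemmas~\ref{lzero} and~\ref{l22}. We see that $q^2[12]$, $q^2[11]$, $q^2[10]$, $q[02]$ and $q[01]$ lie in $\ini(J+3S)$. By Lemma~\ref{lspan} the $18$ listed elements span $A/\ini(J+3S)$.

Nine of them are divisible by $q$. So $\CH(X)/q\CH(X)$ is generated by $9\dim C=|W|$ elements. It has rank $|W|$, and is therefore free. By \eqref{chern} the torsion subgroup is $q\CH(X)$ and is killed by $3$. Its dimension equals $\dim\Ch(X)-|W|$, which is at most $9\dim C$.

By Lemma~\ref{llow} the torsion subgroup of $\gr K(X)$ has length at least $(18-1-8)\dim C=9\dim C$. So the two torsion subgroups have the same length, and all the inequalities are equalities.
\end{proof}

\section{Groups of type $\E_7$}\label{sece7}

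In this section $p=2$ and $G$ is of type $\E_7$, simply connected or adjoint. We have $H=\ff_2[y_i]/(y_i^2)$ with $\deg y_i=i$. The index $i$ runs over $3,5,9$ in the first case and over $1,3,5,9$ in the second. Accordingly $\cdim_2(G)$ is $17$ or $18$.

The algebra $H^\vee$ is the restricted enveloping algebra of the Lie algebra spanned by the derivations $\delta_i$ dual to the $y_i$. The $\delta_i$ commute, because all their degrees are odd. In $H^{sc}$ the $y_i$ are primitive for degree reasons, so $\delta_3,\delta_5,\delta_9$ act on it as the partial derivatives.

Kac's degrees are $3,5,8,9,12,14$ and one more. The extra generator $b$ is $q$ if $G$ is simply connected, and has degree $1$ if $G$ is adjoint. By Proposition~\ref{pdz} and Lemma~\ref{lcomp} the composite $V\to H\to H^{sc}$ has kernel $\langle b\rangle$. So $V$ has a basis $b_0,b,[i],[ij]$ with $i\ne j$ in $\{3,5,9\}$, where $[i]$ maps to $y_i$ and $[ij]=[ji]$ maps to $y_iy_j$. Modulo $b$ we have $\delta_i[i]=b_0$ and $\delta_j[ij]=[i]$, and $\delta_3,\delta_5,\delta_9$ vanish on the basis otherwise.

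\begin{lem}\label{lphi}
There is a $\DD$-linear map $\Phi\colon\mm/\mm^2\to C$ that lowers degrees by $8$ and induces on the fibres the coefficient of $[35]$.
\end{lem}
\begin{proof}
Let $\chi\colon V\to\ff_2$ be the coefficient of $[35]$. Its kernel is a subcomodule. Indeed, by degree we only have to check that $\delta_1[9]=0$ in the adjoint case. If $\delta_1[9]=[35]$, then $\delta_5\delta_1[9]=[3]$. But $\delta_1\delta_5[9]=0$, since $V$ vanishes in degree $4$.

Put $\Phi(f)=\sum_w\chi(\overline{\partial_wf})\,\sigma_w\in\Ch(G/B)$. This map commutes with the $\partial_i$, and it is $S$-linear by \eqref{char} and \eqref{leib}. On the fibres it induces $(\chi\otimes1)\delta=\chi\cdot1$. Its image contains $\Phi(b_8)=1$, so by Lemma~\ref{lfree} the image equals $C$.
\end{proof}

\begin{lem}\label{lsq}
One has $[35]^2\in\ini(J)+bA$.
\end{lem}
\begin{proof}
Let $P=P_7$, so that $L$ has type $\E_6$ and $\dim G/P=27$. The invariant quadratic form of $L$ is $q_L=q-\omega_7^2/3$. It is a polynomial in $\alpha_1,\ldots,\alpha_6$ over $\zz[1/3]$, so it lies in $S$.

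Consider the weights $\beta-\frac23\omega_7$, where $\beta$ runs over the $27$ roots of the unipotent radical of $P$. Their fourth elementary symmetric function is a multiple of $q_L^2$. Evaluating on a coroot of $L$, where the total Chern class is $(1-s^2)^6$, we find that it equals $15q_L^2$. Since $2\omega_7$ is a character of $P$, the element $q_L^2$ is a polynomial over $\Lambda$ in the Chern classes of representations of $P$. Put $f=q_L^7$. Lemma~\ref{lvan} gives $f^2\in J$.

By \cite[Theorem~A]{Wa75},
$$\Ch(G/P)=\ff_2[\omega,e_5,e_9]/(\omega^{14},e_5^2,e_9^2),$$
where $\omega$ is the class of $\omega_7$ and $\deg e_i=i$. Since $c(q_L)=-\omega^2/3$, we have $f\in\mm$.

We claim that $\Phi(f)\ne0$. Subtracting multiples of $b_8$, we may choose Kac's generators of degrees other than $8$ in $\Ker\Phi$. Let $\idb$ be the ideal generated by these six elements and by $2$. Every element of $\Ker\Phi$ of degree less than $16$ lies in $\idb$. Indeed, modulo $\idb$ it equals $gb_8$, where $g$ has degree less than $8$ and is zero in $C$; and such $g$ lies in $\idb$.

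Suppose that $\Phi(f)=0$. Then all $W$-conjugates of $f$ lie in $\idb$. So do those of $2\omega_7$, which are elements of $\mm$ of degree $1$. Six homogeneous equations have a common zero $z\ne0$ in the seven-dimensional space $\Hom(\widehat T,\overline{\ff}_2)$. So all conjugates of $q_L$ and of $2\omega_7$ vanish at some $z\ne0$ at which $\idb$ vanishes. The conjugates of the identity
$$3(s_7q_L-q_L)=\alpha_7(2\omega_7-\alpha_7)$$
show that all roots vanish at $z$. If $G$ is adjoint, this means $z=0$. If $G$ is simply connected, then also $q\in\idb$, so $\omega_7(z)=0$, and again $z=0$. This contradiction proves the claim.

The element $\Phi(f)$ is killed by $\partial_1,\ldots,\partial_6$, so it lies in $\Ch^6(G/P)=\langle\omega^6,\omega e_5\rangle$. It also lies in $C\subset C^{sc}$. The ring $\Ch(L)$ vanishes in degree $5$, so by \eqref{levi} the class $e_5$ maps to $y_5\in H^{sc}$. Hence $1$ and $e_5$ are part of a basis of $\Ch(G/B)$ over $C^{sc}$. It follows that $\Phi(f)=\omega^6$, and $\Phi(f)^2=\omega^{12}\ne0$.

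The module $\mm^2/\mm^3$ is the symmetric square of $\mm/\mm^2$ over $C$. So $g_1g_2\mapsto\Phi(g_1)\Phi(g_2)$ defines a map $\mm^2/\mm^3\to C$, which is $\DD$-linear by \eqref{leib}. It does not kill $f^2$. As $C$ is simple, it sends some element of $\DD f^2\subset J$ of degree $16$ to $1$. The image of this element in $A_2$ involves $[35]^2$. Every other monomial of degree $16$ in $A_2$ is divisible by $b$.
\end{proof}

\begin{thm}\label{te7}
Let $G$ be of type $\E_7$ and $p=2$.
\begin{enumerate}
\item If $G$ is adjoint, then $\CH(X)$ is torsion-free.
\item If $G$ is simply connected, then the torsion subgroup of $\CH(X)$ is $q\CH(X)$, and the kernel of $\CH(X)\to\gr K(X)$ is $q^2\CH(X)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\{i,j,k\}=\{3,5,9\}$. We work modulo $\ini(J)+(b_0,b)$. The products $[ij][ik]$, $[39]^2$ and $[59]^2$ vanish by degree, and $[35]^2$ vanishes by Lemma~\ref{lsq}. Further,
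\begin{gather*}
\delta_j([ij][ik])=[i][ik],\qquad\delta_k([i][ik])=[i]^2,\qquad\delta_i([i][ik])=[i][k],\\
\delta_i([ij][ik])=[j][ik]+[k][ij].
\end{gather*}
So the only remaining products are the three $[i][jk]$, and they are equal. They have degree $17$, hence are killed by all $[i]$ and $[ij]$. Therefore
\begin{equation}\label{eight}
\dim A/(\ini(J)+(b_0,b))\le8.
\end{equation}

(1) The sum of the positive roots is twice a weight, so it lies in $\mm$. It does not lie in $2\widehat T$, since its coefficient at $\alpha_7$ is $27$. So we may take it for $b$. The second Chern class of the adjoint representation is $-\sum_{\alpha>0}\alpha^2$, which is congruent to $b^2$ modulo $2$. Hence $b^2\in\ini(J+2S)$. By \eqref{eight} we get $\dim\Ch(X)\le16\dim C=|W|$, and $\CH(X)$ is free.

(2) The class $q$ is torsion. By \eqref{eight} the quotient $\CH(X)/q\CH(X)$ is generated by $8\dim C=|W|$ elements, so it is free. Thus $q\CH(X)$ is the torsion subgroup.

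Let $U_{56}$ and $U_{133}$ be the minuscule and the adjoint representations. Evaluating on a coroot, we find that the second and fourth power sums of the weights are $24q$ and $24q^2$ for $U_{56}$, and $72q$ and $96q^2$ for $U_{133}$. So the Chern character of $3[U_{56}]-[U_{133}]-35\in\zz[\widehat T]$ begins with $-q^2$. This element lies in the fourth power of the augmentation ideal and maps to zero in $K(X)$. Hence $q^2$ maps to zero in $\gr K(X)$.

It remains to compare the lengths of the torsion subgroups. The ideal $\ida=\{f\in S\mid qf\in J+q^2S\}$ is $\DD$-stable, and $S/\ida\simeq q\CH(X)/q^2\CH(X)$. It contains $q$ and $S^{>N-2}$. By Proposition~\ref{pini} the ideal $\ini(\ida)$ contains $q$ and all elements of degree greater than $15$. These include $[ij]^2$, $[ij][ik]$ and $[i][jk]$. Applying the derivations to $[i][jk]$ we get $b_0[jk]$, $b_0[k]$ and $b_0^2$. Applying them to $[ij][ik]$ as above we get all other products. So $A_2\subset\ini(\ida)$, and $S/\ida$ has length at most $(1+7)\dim C$.

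By Lemma~\ref{llow} the torsion subgroup of $\gr K(X)$ has length at least $(16-1-7)\dim C=8\dim C$. Hence $\CH(X)/q^2\CH(X)\to\gr K(X)$ is an isomorphism.
\end{proof}

\section{Torsion in Chow groups}\label{secmain}

Filter the group ring $\Lambda[\widehat T]$ by the powers of its augmentation ideal. The graded ring is $S$. Let $J_K\subset S$ be the ideal of leading terms of the kernel of $\Lambda[\widehat T]\to K(G/B)$. It depends only on the root datum and on $p$.

Suppose that $\Ch(E)=\zz/p$. Since $S\to\gr K(E/B)$ is surjective, the topological filtration of $K(E/B)$ is the image of the augmentation filtration. The restriction $K(E/B)\to K(G/B)$ is injective by \cite{Pa94}. Therefore
$$\gr K(E/B)=S/J_K.$$
So $J\subset J_K$, with equality if and only if \eqref{epi} is an isomorphism.

The following specialization argument is standard. It lets us quote results that were proved for generic torsors in characteristic zero. As in \cite{PS15}, a standard generic torsor is the generic fibre of $\GL_n\to\GL_n/G$ for an embedding $G\subset\GL_n$.

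\begin{lem}\label{lspec}
Assume that $J=J_K$ for the standard generic $G$-torsors over fields of characteristic zero. Then $J_K$ maps to zero in $\CH(E/B)$ for every $G$-torsor $E$ over every field $F$.
\end{lem}
\begin{proof}
An element of $J_K$ vanishes over a non-empty open subset of $\GL_n/G$. If $F$ has characteristic zero, then $E$ is the fibre over an $F$-point of this subset \cite[Ch.~I, \S5]{GMS03}, and we are done. Otherwise choose a complete discrete valuation ring of characteristic zero with residue field $F$. Since $G$ is smooth, $E$ lifts to this ring. Now apply the specialization homomorphism \cite[\S20.3]{Ful}.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a split simple algebraic group over a field $F$, let $p$ be a prime, and let $E$ be a $G$-torsor over $F$ with $\Ch(E)=\zz/p$. Assume that $p$ is odd, or that $G$ is exceptional and different from $\E_7^{sc}$ and $\E_8$. Then
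$$\CH(E/B)\simeq\gr K(E/B)\simeq S/J_K.$$
If $G$ is exceptional, then the torsion subgroup of $\CH(E/B)$ is killed by $p$, its Poincar\'e polynomial is $\tau(t)\prod_{i=1}^l\frac{1-t^{d_{i,p}}}{1-t}$, and
$$P(\Ch(R_p(E)),t)=P(\Ch(G),t)+\tau(t).$$
Here $\tau$ is given by Table~\ref{tab}, and $\tau=0$ for the primes that are not listed there.
\end{thm}
\begin{proof}
If $H=\ff_p$, then Theorem~\ref{tgen} gives $\dim\Ch(E/B)\le|W|$, so $\CH(E/B)$ is torsion-free. By Kac's table, the remaining pairs $(G,p)$ are of type $\A$ or occur in Table~\ref{tab}.

For type $\A$ the isomorphism follows from \cite[Theorem~1.1]{Ka17a} and Lemma~\ref{lspec}.

Consider the first three rows of the table. Let first $G$ be simply connected and $E$ generic in characteristic zero. Then $R_p(E)$ has the Chow groups of the Rost motive of a $3$-symbol. Their torsion subgroup is a sum of $p-1$ copies of $\zz/p$, in codimensions $2+(p+1)i$ for $0\le i\le p-2$; see \cite[Theorem~1.2 and Section~4]{Ya16} and \cite[Theorem~RM.10]{KM13}. Here $\dim H=p$, so by Lemma~\ref{llow} the torsion subgroup of $\gr K(E/B)$ has length at least $(p-1)\dim C$. Hence $J=J_K$. Lemma~\ref{lspec} extends this to all $E$.

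For $(\E_6^{ad},2)$ and $(\E_7^{ad},3)$ the simply connected cover has degree prime to $p$, so it has the same $S$ and $J_K$. The torsor $E$ lifts to this cover over an extension of degree prime to $p$, and restriction to such an extension is injective on $\CH$. So $J=J_K$ by Lemma~\ref{lspec} again.

The last three rows are Theorems~\ref{te6}, \ref{te7} and~\ref{te8}. For $\E_8$ the exponents of $\tau$ are the degrees of the elements \eqref{basis}.
\end{proof}

\begin{cor}
Karpenko's conjecture holds for every split simple group after inverting $2$. It holds with integral coefficients for the adjoint groups of types $\E_6$ and $\E_7$. For the simply connected group of type $\E_7$ it is equivalent to the vanishing of the $2$-primary part of the class $q^2$ of codimension $4$.
\end{cor}
\begin{proof}
A generic torsor satisfies $\Ch(E)=\zz/p$ for every $p$ by \cite[Section~3]{PS15}. Apply Theorem~\ref{main} and Theorem~\ref{te7}(2).
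\end{proof}

\begin{rem}
One would like to know $\Ch(R_p(E))$ for all simple groups and all primes. Apart from the class $q^2$ for $\E_7^{sc}$, the cases that we leave open are those of $\E_8$ and of the spin, half-spin and projective orthogonal groups at $p=2$. Theorem~\ref{tgen} and the relations of Section~\ref{secrel} apply to them. However, by the counter-examples for spin groups quoted in the introduction, the lower bound from $K$-theory is not sharp there in general.
\end{rem}

\end{document}
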